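\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A short proof of the escape rate gap]{Nonnegative Ricci curvature, commutators, and a short proof of the escape rate gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pan's theorem that an open $n$-manifold with nonnegative Ricci curvature and escape rate at most $\epsilon(n)$ has a virtually abelian fundamental group. If the group is not virtually abelian, an elementary recursion in a two-step nilpotent quotient produces a commutator whose powers have unbounded but sublinear displacement, uniformly at a suitable scale. The splitting theorem, applied to a single limit space, excludes such an element.
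\end{abstract}

\maketitle

This paper concerns the question of when an open manifold of nonnegative Ricci curvature has a virtually abelian fundamental group. For closed manifolds, virtual abelianness is a consequence of the Cheeger-Gromoll splitting theorem \cite{CG}. For open ones, the theorems of Milnor \cite{Mil} and Gromov \cite{Gro} show that a finitely generated fundamental group is virtually nilpotent. The examples of Wei \cite{Wei} and Wilking \cite{Wilk} show that every finitely generated virtually nilpotent group occurs.

Pan found a geometric condition that excludes the non-abelian behavior \cite{Pan_zero,Pan_gap}. For each $\gamma\in\pi_1(M,p)$, fix a shortest loop $c_\gamma$ at $p$ in the class $\gamma$, and let $|\gamma|$ be its length. The \textit{escape rate} of $(M,p)$ is
$$E(M,p)=\limsup_{|\gamma|\to\infty}\frac{d_H(p,c_\gamma)}{|\gamma|},$$
where $d_H(p,c_\gamma)$ is the largest distance from $p$ to a point of $c_\gamma$. By convention, $E(M,p)=0$ if $\pi_1(M,p)$ is finite. Our purpose is to give a short proof of the main theorem of \cite{Pan_gap}.

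\begin{thmA}[Pan]
For every $n$ there exists $\epsilon(n)>0$ with the following property. If $(M,p)$ is an open $n$-manifold with $\mathrm{Ric}\ge0$ and $E(M,p)\le\epsilon(n)$, then $\pi_1(M,p)$ has an abelian subgroup of finite index.
\end{thmA}

The proof in \cite{Pan_gap} quantifies the treatment of the case $E(M,p)=0$ in \cite{Pan_zero}. It shows that the base orbit in every equivariant asymptotic cone of the universal cover is close to a Euclidean space. This takes an inductive almost splitting of the orbit at all scales, followed by a critical rescaling argument to remove a possible compact factor. Another route is given in \cite{Pan_dim}, where the nilpotency step is bounded by the Hausdorff dimension of asymptotic $\mathbb{R}$-orbits. It also rests on a structure theory for all asymptotic orbits and on critical rescaling.

We do not determine the structure of these orbits. Instead, the group law selects one scale and one element, and we take a single limit, in which a compact factor is harmless. If Theorem A fails in dimension $n$, the argument runs as follows:

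\smallskip
\noindent the escape rate is small and $\pi_1(M)$ is not virtually abelian;\\
$\Rightarrow$ a non-abelian two-step nilpotent group acts on a cover of $M$, and its orbit has almost midpoints (Lemma \ref{two_step});\\
$\Rightarrow$ at arbitrarily large scales $r$, some commutator $h$ satisfies
$$(5/3)^l\,r\le |h^{4^l}|\le 2^{l+2}\,r\quad\text{for all } l\ge0$$
(Proposition \ref{commutator});\\
$\Rightarrow$ a Ricci limit space has a group orbit with midpoints, and the group has an element whose powers have unbounded but sublinear displacement;\\
$\Rightarrow$ a contradiction to the splitting theorem (Lemma \ref{bounded}).
\smallskip

The new step is Proposition \ref{commutator}, which involves no curvature. Its recursion is modeled on the dyadic estimate behind Young's integral, by which the area of a path of H\"older exponent greater than $1/2$ is controlled by its increments \cite{Young,Lyons}. The other steps adapt known ideas. Almost midpoints in orbits appear in \cite{Pan_zero,Pan_cone}, and finite generation for $E(M,p)<1/2$ goes back to Sormani \cite{Sor}. Recentering long segments to produce a line is the method of \cite{CG}, applied to limit orbits in \cite[Lemma 3.2]{Pan_zero}. The distortion of commutators is also the final source of contradiction in \cite{Pan_zero,Pan_gap,Pan_dim}. Brena and Bru\`e pass to a two-step quotient in their work on Ollivier-Ricci curvature \cite{BB}. As in \cite{Pan_gap}, we obtain no explicit value of $\epsilon(n)$.

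Section \ref{sec_pre} states the standard results on which the proof depends. Section \ref{sec_mid} contains the reduction to step two, and Section \ref{sec_comm} constructs the commutator. The limit argument and the proof of Theorem A are in Section \ref{sec_limit}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

When a group $H$ acts by isometries on a pointed metric space $(X,x)$, we write
$$|g|=d(x,gx),\qquad H(R)=\{g\in H : |g|\le R\}.$$
Then $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$. If $H$ is a group of deck transformations of a complete Riemannian covering, each $H(R)$ is finite. For $\pi_1(M,p)$ acting on the universal cover $(\widetilde M,\tilde p)$, this notation agrees with the one in the introduction.

\medskip
\noindent\textbf{1.1 Nilpotent groups}

If $M$ is complete with $\mathrm{Ric}\ge0$ and $\pi_1(M)$ is finitely generated, then $\pi_1(M)$ is virtually nilpotent \cite{Mil,Gro}. It therefore has a finitely generated torsion-free nilpotent subgroup $N$ of finite index. By Mal'cev's theorem, such a group $N$ is a lattice in a simply connected nilpotent Lie group, and $\log N$ spans the Lie algebra \cite[Chapter II]{Rag}.

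Let $\mathfrak h$ be a finite-dimensional real Lie algebra with $[\mathfrak h,[\mathfrak h,\mathfrak h]]=0$. We identify its simply connected Lie group with $\mathfrak h$ itself, with the product
\begin{equation}\label{bch}
ab=a+b+\tfrac12[a,b],
\end{equation}
and call it a \textit{two-step group}. In this group $a^m=ma$, and the group commutator $aba^{-1}b^{-1}$ equals the Lie bracket $[a,b]$. Since brackets are central and bilinear,
\begin{equation}\label{bilinear}
[a_1a_2,b_1b_2]=\sum_{s,t=1}^2[a_s,b_t],\qquad [a,b]^{m^2}=[a^m,b^m].
\end{equation}

\medskip
\noindent\textbf{1.2 Limit spaces and splitting}

Let $\mathcal M(n,0)$ be the class of pointed Gromov-Hausdorff limits of complete $n$-manifolds with $\mathrm{Ric}\ge0$. Its members are proper geodesic spaces.

Let $(X_i,x_i)$ be a sequence of such manifolds, and let $H_i\subseteq\mathrm{Isom}(X_i)$ be closed subgroups. By Gromov's precompactness theorem and \cite[Proposition 3.6]{FY}, a subsequence converges in the equivariant sense,
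$$(X_i,x_i,H_i)\overset{GH}\longrightarrow(Y,y,G),$$
where $(Y,y)\in\mathcal M(n,0)$ and $G$ is a closed subgroup of $\mathrm{Isom}(Y)$. Every element of $G$ is a limit of elements $g_i\in H_i$. Every sequence $g_i\in H_i$ with $|g_i|$ bounded subconverges to an element of $G$. This convergence respects products, inverses, and $|\cdot|$.

We use the Cheeger-Colding splitting theorem in its usual iterated form.

\begin{thm}\cite[Theorem 6.64]{CC}\label{split}
Each $Y\in\mathcal M(n,0)$ is isometric to a product $\mathbb R^k\times W$, where $k\ge0$ and $W$ is a proper geodesic space containing no line.
\end{thm}

Recall that a constant speed minimal geodesic in a metric product projects to a constant speed minimal geodesic, possibly constant, in each factor. Thus the union of the lines through a point of $\mathbb R^k\times W$ is its $\mathbb R^k$-slice when $k\ge1$. Isometries therefore permute these slices, and it follows that
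$$\mathrm{Isom}(Y)=\mathrm{Isom}(\mathbb R^k)\times\mathrm{Isom}(W).$$

\section{Almost midpoints and two-step quotients}\label{sec_mid}

The escape rate enters the proof only through the following property.

\begin{defn}
Let $\lambda\in(1/2,1)$. An isometric action of $H$ on $(X,x)$ is \textit{$\lambda$-divisible} if, for all sufficiently large $R$,
$$H(R)\subseteq H(\lambda R)\cdot H(\lambda R).$$
\end{defn}

A $\lambda$-divisible action is also $\lambda'$-divisible for every $\lambda'\in(\lambda,1)$.

\begin{lem}\label{divisible}
Let $(M,p)$ be an open manifold with $\frac12+E(M,p)<\lambda<1$. Then every finite index subgroup $N$ of $\Gamma=\pi_1(M,p)$ acts $\lambda$-divisibly on $(\widetilde M,\tilde p)$.
\end{lem}

\begin{proof}
Fix $\eta$ with $E(M,p)<\eta<\lambda-\frac12$. Since the sets $\Gamma(R)$ are finite, there is a constant $C$ with $d_H(p,c_\gamma)\le\eta|\gamma|+C$ for all $\gamma\in\Gamma$. Write $\Gamma=Ns_1\cup\dots\cup Ns_m$ and put $D=\max_j|s_j|$. Then each point of $\Gamma\tilde p$ lies within distance $D$ of $N\tilde p$.

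Let $\gamma\in N(R)$. The loop $c_\gamma$ lifts to a minimal geodesic from $\tilde p$ to $\gamma\tilde p$, whose midpoint $q$ satisfies $d(q,\Gamma\tilde p)\le \eta R+C$. Choose $\alpha\in N$ with $d(q,\alpha\tilde p)\le\eta R+C+D$. Both $|\alpha|=d(\tilde p,\alpha\tilde p)$ and $|\alpha^{-1}\gamma|=d(\alpha\tilde p,\gamma\tilde p)$ are at most
$$\left(\tfrac12+\eta\right)R+C+D,$$
which is at most $\lambda R$ for $R$ large. So $\gamma=\alpha\cdot\alpha^{-1}\gamma$ is the required factorization.
\end{proof}

\begin{lem}\label{two_step}
Let $(M,p)$ be an open manifold with $\mathrm{Ric}\ge0$ and $\frac12+E(M,p)<\lambda<1$. Suppose that $\Gamma=\pi_1(M,p)$ is not virtually abelian. Then there are a Riemannian cover $(X,x)$ of $(M,p)$ and a group $H$ of deck transformations of $X$ such that\\
(1) the action of $H$ on $(X,x)$ is $\lambda$-divisible;\\
(2) $H$ is isomorphic to a non-abelian subgroup of a two-step group.
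\end{lem}

\begin{proof}
By Lemma \ref{divisible}, there is $R_0>0$ such that $\Gamma(R)\subseteq\Gamma(\lambda R)\cdot\Gamma(\lambda R)$ for all $R\ge R_0$. Iterating this inclusion shows that the finite set $\Gamma(R_0)$ generates $\Gamma$. By Section 1.1, some finite index subgroup $N\subseteq\Gamma$ is a lattice in a simply connected nilpotent Lie group. Let $\mathfrak n$ be its Lie algebra, which is non-abelian because $N$ is.

The quotient $\mathfrak h=\mathfrak n/[\mathfrak n,[\mathfrak n,\mathfrak n]]$ is also non-abelian. Indeed, otherwise $[\mathfrak n,\mathfrak n]=[\mathfrak n,[\mathfrak n,\mathfrak n]]$, which by nilpotency forces $[\mathfrak n,\mathfrak n]=0$. The map
$$N\overset{\log}\longrightarrow\mathfrak n\longrightarrow\mathfrak h$$
is a homomorphism to the two-step group $\mathfrak h$. Its image spans $\mathfrak h$, so it contains two elements with nonzero bracket. Let $K$ be the kernel. Then $H=N/K$ satisfies (2).

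The group $H$ acts by deck transformations on $X=\widetilde M/K$. If $x$ is the image of $\tilde p$, then $|\gamma K|=\min_{\kappa\in K}|\gamma\kappa|$. Hence $H(R)$ is the image of $N(R)$ for every $R$, and (1) follows from Lemma \ref{divisible}.
\end{proof}

\section{Distorted commutators at large scales}\label{sec_comm}

This section is purely algebraic. The constants in the next statement do not depend on the group or on the action, so the estimate will survive a limit of different manifolds.

\begin{prop}\label{commutator}
Let $H$ be a non-abelian subgroup of a two-step group $\mathfrak h$. Suppose that $H$ acts isometrically and $\frac35$-divisibly on $(X,x)$, and that each $H(R)$ is finite. Then there are arbitrarily large $r$ for which some $h\in H$ satisfies
$$(5/3)^l\,r\le|h^{4^l}|\le2^{l+2}\,r\quad\text{for all integers } l\ge0.$$
\end{prop}

\begin{proof}
By \eqref{bilinear} and the triangle inequality,
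\begin{equation}\label{upper}
\big|[a,b]^{m^2}\big|=\big|a^mb^ma^{-m}b^{-m}\big|\le 4m\cdot\max\{|a|,|b|\}
\end{equation}
for all $a,b\in H$ and $m\ge0$. So the task is to find a commutator that also satisfies the lower bound.

Fix a norm $\|\cdot\|$ on the vector space $\mathfrak h$. Put $R_j=(5/3)^j$ and
$$T_j=\max_{g\in H(R_j)}\|g\|,\qquad Q_j=\max_{a,b\in H(R_j)}\big\|[a,b]\big\|.$$
There is $j_0$ such that $H(R_{j+1})\subseteq H(R_j)\cdot H(R_j)$ for all $j\ge j_0$. For these $j$, formulas \eqref{bch} and \eqref{bilinear} give
\begin{equation}\label{recursion}
T_{j+1}\le2T_j+\tfrac12Q_j,\qquad Q_{j+1}\le4Q_j.
\end{equation}

\textbf{Claim:} $T_j<Q_j$ for infinitely many $j$.

Otherwise \eqref{recursion} gives $T_{j+1}\le\frac52T_j$ for all large $j$, so that $T_j=O((5/2)^j)$. On the other hand, fix $u,v\in H$ with $[u,v]\ne0$, and fix $A>0$ with $|u|,|v|\le A$. For $m=\lfloor R_j/(4A)\rfloor$, the element $[u,v]^{m^2}$ lies in $H(R_j)$ by \eqref{upper}, and its norm is $m^2\|[u,v]\|$. Thus $T_j\ge cR_j^2=c\,(25/9)^j$ for some $c>0$ and all large $j$. Since $25/9>5/2$, this is a contradiction, and the claim follows.

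Now take any $j\ge j_0$ with $T_j<Q_j$. For all $l\ge0$ we have
$$Q_{j+l}\le4^lQ_j,\qquad T_{j+l}<4^lQ_j.$$
Both follow from \eqref{recursion} by induction on $l$, since $T_{j+l+1}\le(2+\frac12)4^lQ_j<4^{l+1}Q_j$.

Put $r=R_j$, and choose $a,b\in H(r)$ so that $h=[a,b]$ has $\|h\|=Q_j$. Then
$$\|h^{4^l}\|=4^lQ_j>T_{j+l}.$$
By the definition of $T_{j+l}$, this means that $h^{4^l}\notin H(R_{j+l})$, that is, $|h^{4^l}|>(5/3)^l\,r$. The upper bound is \eqref{upper} with $m=2^l$. By the claim, $r$ can be taken arbitrarily large.
\end{proof}

\section{Limit orbits with midpoints}\label{sec_limit}

We say that an orbit $Gy$ \textit{has midpoints} if for every $g\in G$ there is $\alpha\in G$ with
$$d(y,\alpha y)=d(\alpha y,gy)=\tfrac12d(y,gy).$$

\begin{lem}\label{bounded}
Let $(Y,y)\in\mathcal M(n,0)$, and let $G\subseteq\mathrm{Isom}(Y)$ be a subgroup whose orbit $Gy$ has midpoints. If $h\in G$ satisfies $\liminf_{m\to\infty}|h^m|/m=0$, then the sequence $|h^m|$ is bounded.
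\end{lem}

\begin{proof}
Write $Y=\mathbb R^k\times W$ as in Theorem \ref{split}, with $y=(0,w)$. The group $G$ acts on each factor. Midpoints in a product project to midpoints, so the orbit $Gw\subseteq W$ has midpoints.

We first show that $Gw$ is bounded. Suppose that $d(w,g_iw)\to\infty$ for some $g_i\in G$. Choose $\alpha_i\in G$ such that $\alpha_iw$ is a midpoint of $w$ and $g_iw$. There is a minimal geodesic $\sigma_i$ from $w$ to $g_iw$ passing through $\alpha_iw$. The segments $\alpha_i^{-1}\sigma_i$ are centered at $w$, and their lengths tend to infinity. Since $W$ is proper, they subconverge to a line in $W$, which is impossible.

On $\mathbb R^k$, the isometry $h$ has the form $z\mapsto Az+t$ with $A$ orthogonal. As $\mathbb R^k=\ker(I-A)\oplus\mathrm{im}(I-A)$, we can write $t=t_0+(I-A)z_0$ with $At_0=t_0$. Then $h^mz_0=z_0+mt_0$, and so
$$|h^m|\ge m\|t_0\|-2\|z_0\|.$$
The hypothesis forces $t_0=0$. Hence $h$ fixes $z_0$, and its orbits in $\mathbb R^k$ are bounded. Together with the boundedness of $Gw$, this proves the lemma.
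\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the theorem fails in dimension $n$. Then for each $i\ge10$ there is an open $n$-manifold $(M_i,p_i)$ with $\mathrm{Ric}\ge0$ and $E(M_i,p_i)<1/i$ whose fundamental group is not virtually abelian. Put $\lambda_i=\frac12+\frac1i\le\frac35$.

Lemma \ref{two_step} provides a cover $(X_i,x_i)$ of $(M_i,p_i)$, a group $H_i$ of deck transformations, and a number $\rho_i>0$ such that
\begin{equation}\label{threshold}
H_i(R)\subseteq H_i(\lambda_iR)\cdot H_i(\lambda_iR)\quad\text{for all }R\ge\rho_i.
\end{equation}
Each $H_i$ satisfies the hypotheses of Proposition \ref{commutator}. We choose $r_i\ge i\rho_i$ and $h_i\in H_i$ as in its conclusion. In particular $|h_i|\le4r_i$, so along a subsequence
$$(r_i^{-1}X_i,x_i,H_i,h_i)\overset{GH}\longrightarrow(Y,y,G,h),$$
where $(Y,y)\in\mathcal M(n,0)$ and $h\in G$. Passing to the limit for each fixed $l$, we obtain
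\begin{equation}\label{limit_h}
(5/3)^l\le|h^{4^l}|\le2^{l+2}\quad\text{for all } l\ge0.
\end{equation}

We check that $Gy$ has midpoints. Let $g\in G$ with $|g|>0$, and let $g_i\in H_i$ converge to $g$. Measured in the unscaled space $X_i$, we have $|g_i|/r_i\to|g|$. Since $\rho_i/r_i\to0$, it follows that $|g_i|\ge\rho_i$ for large $i$. By \eqref{threshold}, there are $\alpha_i\in H_i$ with
$$|\alpha_i|\le\lambda_i|g_i|,\qquad|\alpha_i^{-1}g_i|\le\lambda_i|g_i|.$$
A subsequence of $\alpha_i$ converges to some $\alpha\in G$. Because $\lambda_i\to\frac12$, both $d(y,\alpha y)$ and $d(\alpha y,gy)$ are at most $\frac12|g|$. By the triangle inequality, both are equal to $\frac12|g|$.

The upper bound in \eqref{limit_h} gives $|h^{4^l}|/4^l\to0$. Lemma \ref{bounded} then shows that the sequence $|h^m|$ is bounded. This contradicts the lower bound in \eqref{limit_h}.
\end{proof}

\end{document}
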